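# A new lower bound for online Ramsey numbers via adaptive biases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players, Builder and Painter, play on an infinite set of initially isolated vertices. In each step Builder presents an edge, and Painter colors it red or blue. The online Ramsey number $\tilde r(t)$ is the number of steps Builder needs to force a monochromatic $K_t$. The best published lower bound, $\tilde r(t)\ge 2^{(2/3-o(1))t}$, comes from coloring the edges independently at random, and this strategy cannot give more.

We prove that
$$\tilde r(t)\ge \big(1+1/\sqrt2-o(1)\big)^t=2^{(0.7715\ldots-o(1))t}.$$
Painter still flips coins, but she adapts the bias of each coin to the red and blue common neighborhoods in which Builder concentrates his edges.

## 1. Introduction

The online Ramsey game is played by Builder and Painter on an infinite set of vertices, initially without edges. In each step Builder presents a new edge, and Painter colors it red or blue before seeing the next one. The *online Ramsey number* $\tilde r(t)$ is the least $N$ such that Builder can force a monochromatic $K_t$ within $N$ steps. It was introduced by Beck [3] and by Kurek and Ruciński [11].

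Builder may present all edges of a large complete graph, and Painter may copy a fixed coloring without a monochromatic $K_t$. Hence the classical Ramsey number $r(t)$ satisfies
$$r(t)/2\le \tilde r(t)\le \binom{r(t)}2. \tag{1}$$
With the bound of Erdős [7], this gives $\tilde r(t)\ge 2^{t/2-1}$.

Conlon, Fox, Grinshpun and He [5] improved this to $2^{(2-\sqrt2)t-O(1)}$ by letting Painter color independently at random. Let $\tilde r_{\rm rand}(t)\le\tilde r(t)$ be the number of steps Builder needs to win with probability at least $1/2$ against such a Painter, for her best fixed probability of red. The order of growth of this quantity was conjectured in [5] and recently established.

**Theorem 1** ([6]). *We have $\tilde r_{\rm rand}(t)=2^{(2/3+o(1))t}$.*

This leaves the online counterpart of the problem of improving Erdős's bound: by how much can Painter beat the random coloring?

### 1.1. A new lower bound approach

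We show that she can gain an exponential factor. All logarithms are to base 2.

**Theorem 2.** *Let $\gamma:=\log(1+1/\sqrt2)=0.77155\ldots$. Then $\tilde r(t)\ge 2^{(\gamma-o(1))t}$.*

Thus the base of the exponential increases from $1.587\ldots$ to $1.707\ldots$. We do not determine the growth rate of $\tilde r(t)$ itself. The following heuristic example explains the constant.

*Example.* Suppose Builder has about $N=2^L$ steps against a fair coin. He starts with $N$ vertices and passes $L/2$ times to the red neighborhood of a vertex. He then presents all edges among the remaining $\sqrt N$ vertices, and finds a red clique of order about $L$ there. Altogether he obtains a red clique of order $3L/2$.

In the second phase Painter should prefer blue. If she uses red there with probability $1/(1+\sqrt2)$, the red clique has order about $L/2+L/(\gamma+1/2)\approx1.286L$. The largest blue clique then has order about $L/\gamma\approx 1.296L$.

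The difficulty is that a general Builder does not play in phases, and an edge may lie in very many red and blue common neighborhoods. However, a red and a blue common neighborhood intersect no more than independent sets of the expected sizes would, up to small errors. This allows Painter to balance all of them at once with a potential function.

### 1.2. Related work

Conlon [4] showed that the upper bound in (1) is exponentially far from the truth for infinitely many $t$. Finding cliques in a random graph by adaptive queries was studied in [1, 5, 6, 9].

Our proof is self-contained, but adapts three known techniques. The potential function is in the spirit of Erdős and Selfridge [8] and of multiplicative weights [12]. Lemma 5 is a variant of the passage to a spread subfamily used in [2, 10]. Lemma 6 iterates a weighted form of the deletion lemma of Rödl and Ruciński [13].

### 1.3. Organization of this paper

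Section 2 describes Painter's strategy. In Section 3 we state four lemmas and deduce Theorem 2 from them. The lemmas are proved in Sections 4 and 5, and Section 6 contains open questions.

## 2. Painter's strategy

Fix $0<\eta<1/10$, let $t$ be large, and set
$$L:=\lfloor(\gamma-\eta)t\rfloor,\qquad N:=2^L,\qquad \tau:=\lceil t^{3/4}\rceil .$$
Note that $t/L\le 3/2$. Fix a deterministic Builder strategy with at most $N$ steps. Numbering the vertices in order of appearance, we may assume that the board is $V=\{1,\dots,2N\}$. It suffices to show that the strategy below a.a.s. (with probability $1-o(1)$ as $t\to\infty$) creates no monochromatic $K_t$.

**Biases and costs.** Let $\xi(e)$, $e\in\binom V2$, be independent and uniform in $[0,1]$. When $e$ is presented, Painter computes a *bias* $\sigma\in[-1/2,1/2]$ from the history of the game. She colors $e$ red if $\xi(e)\le 1/(1+2^\sigma)$, and blue otherwise.

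The *cost* of $e$ is $\log(1/p)$, where $p$ is the conditional probability of the color it receives. Define
$$c(s):=\log\big(1+2^{\max\{s,-1/2\}}\big).$$
This function is nondecreasing and convex, with $c(-1/2)=\gamma$, $c(0)=1$ and $c(1/2)=\gamma+1/2$. A red edge costs $c(\sigma)$ and a blue edge costs $c(-\sigma)$. In particular, every edge costs at least $\gamma$.

**Weights.** A *spine* is any set $R\subseteq V$ with $|R|\le t$. For a color $\chi$, a vertex $v$ is *$(\chi,R)$-clean* as long as all colored edges between $v$ and $R$ have color $\chi$. Its *$(\chi,R)$-weight* is the total cost of the edges between $v$ and $R$ that were colored before the first such edge of the other color. This weight never decreases. We denote its value at the end of the game by $w_\chi(v,R)$.

**Labels.** For $h\in V$ and $0\le\ell\le L$, the *block* $(h,\ell)$ consists of the $i$-th edges presented at $h$, for $2^\ell\le i<2^{\ell+1}$. Before coloring an edge $hv$ of this block, Painter chooses nonnegative integer *labels* with
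$$d_{\rm red}(h,v)+d_{\rm blue}(h,v)=L-\ell. \tag{2}$$

For this purpose each block has a *counter* $(\chi,R,y)$ for every color $\chi$, spine $R$ and $y\in\{0,\dots,L\}$. These are fewer than $2^{t^2}$ counters. The edge $hv$ *hits* the counter if, when it is presented, $v$ is $(\chi,R)$-clean and has $(\chi,R)$-weight at least $L-y-d_\chi(h,v)$. A counter that has been hit $Z$ times has *value*
$$W_{\chi,R,y}:=\big(1+2^{-y}t^{-12}\big)^{Z}.$$
Painter chooses the labels so as to minimize the resulting sum of all values in the block, breaking ties by a fixed rule.

An edge $uv$ lies in one block at $u$ and one at $v$, so it receives four labels. Its bias is the point of $[-1/2,1/2]$ closest to
$$\frac1L\Big(\min\{d_{\rm blue}(u,v),d_{\rm blue}(v,u)\}-\min\{d_{\rm red}(u,v),d_{\rm red}(v,u)\}\Big). \tag{3}$$
This completes the description of the strategy.

We will repeatedly use the following estimate. A *bet* consists of a color $\chi$, a set $E$ of vertex pairs and a real *target* $g$. It is placed at some moment of the game, depending only on the history. It is *won* if the edges of $E$ colored from then on reach total cost at least $g$ before any of them receives the other color.

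**Lemma 3.** *Fix targets $g_1,\dots,g_n$ and a rule for placing bets with these targets, such that bets on the same color have disjoint sets $E$. The probability that all $n$ bets are placed and won is at most $2^{-(g_1+\dots+g_n)}$.*

*Proof.* Start with $X=1$. Whenever an edge $e$ is colored, consider each undecided bet whose set contains $e$. Multiply $X$ by $2^{\text{cost of }e}$ if $e$ has the color of that bet, and by $0$ otherwise. If there is one such bet, the expected multiplier is $1$. If there are two, they have opposite colors and $X$ becomes $0$. Hence $X$ is a nonnegative supermartingale. If all bets are won then $X\ge 2^{g_1+\dots+g_n}$, so Markov's inequality applies. ∎

## 3. Proof of Theorem 2

Theorem 2 follows from four lemmas. The first says that the labels are small on most of any large set of vertices of high weight.

**Lemma 4.** *A.a.s. the following hold for every color $\chi$, spine $R$ and integer $y\ge0$.*

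1. *At most $2^{y+\tau}$ vertices $v$ satisfy $w_\chi(v,R)\ge L-y$.*
2. *For every $h\in V$, there are at most $2^{y+\tau}$ vertices $v$ such that $hv$ is presented while $v$ is $(\chi,R)$-clean and $d_\chi(h,v)+w_\chi(v,R)\ge L-y$.*

A *pool system* consists of a set $U\subseteq[t]$ and pairwise disjoint *pools* $P_i\subseteq V$, $i\in U$, with $y_i:=\log|P_i|\ge10\tau$. A set of vertex pairs is *$\alpha$-sparse* if it contains at most $\alpha|P_i||P_j|$ pairs between any two distinct pools $P_i,P_j$. The second lemma is deterministic.

**Lemma 5.** *Let $\mathcal A$ be a nonempty family of $t$-subsets of $V$. There are a set $F\subseteq V$ and a pool system in $V\setminus F$ with $|F|+|U|=t$ and*
$$\sum_{i\in U}y_i\ge\log|\mathcal A|-O(t^{7/4})$$
*that have the following property. For all sets $B_i\subseteq P_i$ with $|B_i|\le2^{-\tau}|P_i|$ and every $2^{-2\tau}$-sparse set $D$, there are $x_i\in P_i\setminus B_i$ such that $F\cup\{x_i:i\in U\}\in\mathcal A$ and at most $t\tau$ pairs $x_ix_j$ lie in $D$.*

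The third lemma gives a first moment bound in all pool systems simultaneously, after few pairs have been deleted. Fix $0<\zeta\le\eta/12$, sufficiently small in terms of $\eta$. Let $\mathcal M$ be the set of graphs on $[t]$ with at most $4\zeta t^2$ edges.

**Lemma 6.** *A.a.s., for every pool system and all thresholds $c_{ij}\in\{0,1/t,\dots,2\}$, $ij\in\binom U2$, there is a $2^{-3\tau}$-sparse set $D^*$ with the following property. If $x_i\in P_i$ and $M\in\mathcal M$ satisfy $x_ix_j\notin D^*$ and $\xi(x_ix_j)\le2^{-c_{ij}}$ for all $ij\in\binom U2\setminus M$, then*
$$\sum_{ij\in\binom U2\setminus M}c_{ij}\le\sum_{i\in U}y_i+\log|\mathcal M|+t.$$

The last lemma is the optimization problem that remains.

**Lemma 7.** *If $\varphi,\delta\ge0$ and $Y\le1/2$ satisfy $Y+\delta+\varphi\, c(-\delta)\le1$, then*
$$\varphi+\frac{2Y}{c(Y-2\delta)}\le\frac1\gamma .$$

*Proof of Theorem 2.* Let $m:=\lfloor\zeta^2t^2\rfloor$. Call a $t$-set *nearly red* if at some moment exactly $m$ of its pairs are uncolored and all the others are red. The first such moment is its *critical moment*. Every red $K_t$ is nearly red.

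List the nearly red sets in order of their critical moments, breaking ties by a fixed rule. By Lemma 3, the $n$-th set in the list becomes a red clique with probability at most $2^{-\gamma m}$. Hence a.a.s. a red $K_t$ appears only if there are more than $2^{\gamma m}/t$ nearly red sets. The same holds for blue.

Assume these two statements and the conclusions of Lemmas 4 and 6. Suppose for a contradiction that there is a monochromatic $K_t$, say a red one. Apply Lemma 5 to the family of nearly red sets, and write $f:=|F|$, $u:=|U|$ and $w(v):=w_{\rm red}(v,F)$. Then
$$\sum_{i\in U}y_i\ge\gamma m-o(t^2). \tag{4}$$

*Step 1: Choosing thresholds.* Let $\varphi:=f/L\le3/2$ and $G(\delta):=\delta+\varphi\,c(-\delta)$. On $[0,\infty)$ the function $G$ is increasing, with slope between $1/4$ and $1$.

For $i\in U$ put $Y_i:=y_i/L-2\zeta$. Let $\delta_i\ge0$ be the solution of $Y_i+G(\delta_i)=1$, or $\delta_i:=0$ if there is none. Put $\sigma_i:=Y_i-2\delta_i\le 1$. Let $c_{ij}$ be $c\big((\sigma_i+\sigma_j)/2\big)$ rounded down to a multiple of $1/t$, and let $D^*$ be the set given by Lemma 6.

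*Step 2: Choosing a typical nearly red set.* Put $z_i:=\lfloor y_i\rfloor-4\tau$. For $v\in P_i$, call $(h,v)$ *exceptional* if $hv$ was presented while $v$ was $({\rm red},F)$-clean and $d_{\rm red}(h,v)+w(v)\ge L-z_i$. By Lemma 4, for every $h$ this holds for at most $2^{-3\tau}|P_i|$ vertices $v\in P_i$.

Let $B_i$ consist of all $v\in P_i$ with at least one of the following properties:

- $w(v)\ge L-z_i$;
- $(h,v)$ is exceptional for some $h\in F$;
- the final degree of $v$ exceeds $2^{L-y_i+2\tau}$.

By Lemma 4, and since the degrees sum to at most $2N$, we have $|B_i|\le2^{-\tau}|P_i|$.

Let $D$ consist of $D^*$, all exceptional pairs between pools, and all presented edges between pools $P_i,P_j$ with $y_i,y_j>L/2+2\tau$. Then $D$ is $2^{-2\tau}$-sparse.

Lemma 5 now gives a nearly red set $K=F\cup\{x_i:i\in U\}$. Call a pair in $K$ *early* if it is colored by the critical moment of $K$, and *late* otherwise. There are $m$ late pairs. All early pairs are red, and every $x_i$ is $({\rm red},F)$-clean when an early pair is presented. Define
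$$\delta_i^*:=\big(L-y_i-w(x_i)+5\tau\big)/L .$$
The choice of $B_i$ and $D$ gives $\delta_i^*\ge0$ and
$$d_{\rm red}(h,x_i)\le L\delta_i^* \tag{5}$$
for every early pair $hx_i$ with $h\in F$, and for every early pair $hx_i\notin D$ with $h\in K\setminus F$.

*Step 3: We have $u>\eta t/2$.* Let $m_i$ be the number of late pairs between $x_i$ and $F$. Then $\sum m_i\le m$ and $w(x_i)\ge\gamma(t-u-m_i)$. If $u\le\eta t/2$, then $\delta_i^*\ge0$ implies
$$y_i\le L+5\tau-\gamma(t-u-m_i)\le\gamma m_i-\eta t/3 .$$
Summing and comparing with (4) yields $u=o(t)$. But then $\sum y_i\le ut=o(t^2)$, contradicting (4).

*Step 4: The edges to $F$.* Let $U'$ be the set of $i\in U$ with $m_i\le\zeta t$ and $y_i\le L/2+2\tau$, and let $u':=|U'|$. At most $\zeta t$ indices violate the first condition. If $n$ indices violate the second, every pair of the corresponding vertices is late or in $D$. Thus $\binom n2\le m+t\tau$, and so $n\le2\zeta t$. Hence $u'\ge u-3\zeta t$.

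Let $i\in U'$, so that $Y_i\le1/2$. By (3) and (5), every early edge between $x_i$ and $F$ costs at least $c(-\delta_i^*)$. As $c(-\delta_i^*)\le1$, we get $w(x_i)\ge f\,c(-\delta_i^*)-\zeta t$. Therefore
$$Y_i+G(\delta_i^*)\le1-2\zeta+(\zeta t+5\tau)/L\le1 .$$
It follows that
$$\delta_i^*\le\delta_i\quad\text{and}\quad Y_i+G(\delta_i)=1\qquad\text{for all }i\in U'. \tag{6}$$

*Step 5: The edges between pools.* Let $i,j\in U'$ be such that $x_ix_j$ is early and not in $D$. By (5) and (6) we have $d_{\rm red}(x_j,x_i)\le L\delta_i$. Since $x_j$ has degree at most $2^{L-y_j+2\tau}$, equation (2) gives
$$d_{\rm blue}(x_j,x_i)\ge y_j-2\tau-L\delta_i\ge L(Y_j-\delta_i).$$
The same bounds hold with $i$ and $j$ interchanged.

Assume that $Y_i\ge Y_j$. Since $G$ is increasing with slope at most $1$, (6) implies $\delta_j-\delta_i\ge Y_i-Y_j$. Thus $Y_j-\delta_i\ge Y_i-\delta_j$, and the quantity (3) is at least
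$$(Y_i-\delta_j)-\delta_i\ge(\sigma_i+\sigma_j)/2 .$$
The right hand side is at most $1/2$, so it is also a lower bound on the bias of $x_ix_j$. As this edge is red, we conclude that $\xi(x_ix_j)\le2^{-c_{ij}}$.

*Step 6: The contradiction.* Let $M$ consist of the pairs in $\binom U2$ not covered by Step 5. There are at most $3\zeta t^2+m+t\tau\le4\zeta t^2$ of them, so Lemma 6 applies.

Let $Y$ and $\delta$ be the averages of $Y_i$ and $\delta_i$ over $U'$, and let $\bar c:=c(Y-2\delta)$. By Jensen's inequality,
$$\sum_{ij\in\binom U2\setminus M}c_{ij}\ge\binom{u'}2\bar c-8\zeta t^2-t .$$
Moreover, $\sum_{i\in U}y_i\le Lu'Y+5\zeta t^2$. Hence Lemma 6 gives, for large $t$,
$$\tfrac12u'^2\,\bar c\le Lu'Y+\rho t^2, \tag{7}$$
where $\rho=\rho(\zeta)$ tends to $0$ with $\zeta$.

Since $G$ is convex, (6) implies $Y+G(\delta)\le1$. By Lemma 7,
$$LY\le\tfrac12\bar c\,(L/\gamma-f)\le\tfrac12\bar c\,(u-\eta t).$$
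Substituting this into (7) gives
$$\tfrac12u'\,\bar c\,(u'-u+\eta t)\le\rho t^2 .$$
Here $u'\ge\eta t/4$, $\bar c\ge\gamma$ and $u'-u+\eta t\ge3\eta t/4$. The left hand side is therefore at least $\eta^2t^2/16$, which is a contradiction for small $\zeta$.

Thus $\tilde r(t)>2^L$ for all large $t$. As $\eta$ was arbitrary, the theorem follows. ∎

## 4. Proof of Lemma 4

We derive Lemma 4 from two claims. The first expresses the independence of red and blue common neighborhoods. The second shows that this independence keeps all counters small.

**Claim 8.** *A.a.s. the following holds for all integers $a,b\le L$ and all families $\mathcal R,\mathcal B$ of spines with $|\mathcal R|=p\ge1$ and $|\mathcal B|=q\ge1$. At most*
$$t^3\big(p+q+pq\,2^{L-a-b}\big)$$
*vertices $v$ satisfy both $w_{\rm red}(v,R)\ge a$ for some $R\in\mathcal R$ and $w_{\rm blue}(v,B)\ge b$ for some $B\in\mathcal B$.*

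Taking the empty spine and threshold $0$ in one of the colors, we obtain for all $\chi$, $R$ and integers $y\ge0$ that
$$|\{v:w_\chi(v,R)\ge L-y\}|\le3t^32^y. \tag{8}$$

**Claim 9.** *If the conclusion of Claim 8 holds, then every counter $(\chi,R,y)$ of every block is hit at most $t^{15}2^y$ times.*

*Proof of Lemma 4.* The first part follows from (8). For the second part we may assume $y\le L$, since $|V|=2N$.

Fix a block at $h$, a counter $(\chi,R,y')$ and an integer $0\le y<y'$. At each of the first $Q:=t^{15}2^{y'}$ hits of this counter by an edge $hv$ with $v\notin R$, place a bet before the edge is colored. The bet has color $\chi$ and target $y'-y-1$, and its set consists of the pairs between $v$ and $R$. These sets are disjoint. By Lemma 3, the probability that at least $n:=t^{16}2^y$ of the bets are won is at most
$$\binom Qn2^{-(y'-y-1)n}\le(2e/t)^n\le2^{-t^{16}} .$$
There are $2^{O(t^2)}$ choices of block, counter and $y$, so a.a.s. this happens for none of them.

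Now let $v\notin R$ be as in the second part of the lemma. Let $y'$ be minimal such that $hv$ hits the counter $(\chi,R,y')$ of its block at $h$. Such a $y'$ exists, as the counter $(\chi,R,L)$ is hit.

If $y'\le y$, then $hv$ also hits $(\chi,R,y)$. If $y'>y$, then the weight of $v$ was less than $L-y'+1-d_\chi(h,v)$ when $hv$ was presented. It subsequently grew by more than $y'-y-1$. By Claim 9 the corresponding bet was placed, and hence it was won.

Summing over the blocks at $h$, the number of vertices in question is at most
$$t+(L+1)\big(t^{15}+Lt^{16}\big)2^y\le2^{y+\tau}.\qquad∎$$

*Proof of Claim 8.* Weights are nonnegative, so we may assume $a,b\ge0$. Let $\Lambda:=p+q+pq2^{L-a-b}$ and $n:=\lceil t^3\Lambda/2\rceil$. At most $t\Lambda$ vertices lie in the given spines.

Fix $n$ vertices outside these spines, and assign to each a spine from $\mathcal R$ and a spine from $\mathcal B$. By Lemma 3, they all reach the required weights with probability at most $2^{-(a+b)n}$. Hence the claimed bound fails with probability at most
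$$\binom{2N}n(pq)^n2^{-(a+b)n}\le(2e\Lambda/n)^n\le2^{-t^3(p+q)/2}.$$
There are at most $2^{t^2(p+q)}$ choices of $\mathcal R$ and $\mathcal B$. A union bound over these and over $p,q,a,b$ completes the proof. ∎

*Proof of Claim 9.* Fix a block $(h,\ell)$ and let $k:=L-\ell$. The sum of its values is initially some $\Psi_0\le2^{t^2}$. We show by induction that this sum never exceeds $2\Psi_0$. This suffices: since $1+z\ge2^z$ on $[0,1]$, a counter hit $Z$ times then satisfies $Z2^{-y}t^{-12}\le t^2+1$.

Consider an edge of the block. Let $W_{\chi,R,y}$ be the values just before its labels are chosen, and let $\Psi\le2\Psi_0$ be their sum. Let $S$ be the set of vertices $v$ such that $hv$ is this edge or an earlier edge of the block, so $|S|\le2^\ell$. Define
$$I_{d,y}(v):=2^{-y}\sum_{R:\ w_{\rm red}(v,R)\ge L-y-d}\frac{W_{{\rm red},R,y}}{\Psi},\qquad I_d(v):=\sum_{y=0}^LI_{d,y}(v),$$
and define $J_{d,y}(v)$ and $J_d(v)$ in the same way for blue.

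Values and weights never decrease, and Painter minimizes the increase of the sum. So for each $v\in S$, the edge $hv$ increases the sum by at most
$$t^{-12}\,\Psi\min_{0\le d\le k}\big(I_d(v)+J_{k-d}(v)\big).$$
Take the largest $d\in\{1,\dots,k\}$ with $I_d(v)\le J_{k+1-d}(v)$, or $d=0$ if there is none. This choice shows that the minimum is at most
$$I_0(v)+J_0(v)+\sum_{d=1}^k\min\{I_d(v),J_{k+1-d}(v)\}. \tag{9}$$
By (8), the first two terms sum to at most $6t^3$ over $v\in S$.

To bound the remaining terms, fix $d,y,y'$ and put
$$g(v):=\min\{I_{d,y}(v),J_{k+1-d,y'}(v)\}\le1 .$$
Let $a:=L-y-d$ and $b:=L-y'-(k+1-d)$, so that $L-a-b=y+y'+1-\ell$.

Let $2^{-\ell}\le\lambda\le1$, and suppose that $S_\lambda:=\{v\in S:g(v)\ge\lambda\}$ is nonempty. Then $\alpha:=\lambda2^y$ and $\beta:=\lambda2^{y'}$ are at most $1$. Draw $\lceil t/\alpha\rceil$ spines independently, taking $R$ with probability $W_{{\rm red},R,y}/\Psi$ and assigning the remaining probability arbitrarily. For $v\in S_\lambda$, the probability that no drawn spine has $w_{\rm red}(v,R)\ge a$ is at most $e^{-t}<1/(2N)$.

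Hence some family of at most $2t/\alpha$ spines contains such an $R$ for every $v\in S_\lambda$. Similarly, at most $2t/\beta$ spines suffice for blue and the threshold $b$. Claim 8 gives
$$|S_\lambda|\le t^3\Big(\frac{4t}\lambda+\frac{8t^22^{-\ell}}{\lambda^2}\Big)\le\frac{12t^5}\lambda .$$
The vertices with $g(v)<2^{-\ell}$ contribute at most $1$ to $\sum_{v\in S}g(v)$. Summing over dyadic values of $\lambda$, we obtain
$$\sum_{v\in S}g(v)\le1+24t^5(\ell+1)\le t^7 .$$

We have $\min\{I_d,J_{k+1-d}\}\le\sum_{y,y'}\min\{I_{d,y},J_{k+1-d,y'}\}$, and there are at most $t^3$ triples $(d,y,y')$. So (9) sums to at most $t^{10}+6t^3$ over $S$. The total increase, including that of the current edge, is therefore at most $t^{-12}(t^{10}+6t^3)\cdot2\Psi_0\le\Psi_0$. This completes the induction. ∎

## 5. Proofs of Lemmas 5, 6 and 7

### 5.1. Finding the pools

*Proof of Lemma 5.* By considering a random partition, we find a partition $V=V_1\cup\dots\cup V_t$ such that at least $e^{-t}|\mathcal A|$ members of $\mathcal A$ have one vertex in each part. We regard these members as tuples $(x_1,\dots,x_t)$.

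Let $\theta:=t^{-1/4}$. Set $\pi(1):=0$ and $\pi(n):=\theta\log n+10\tau$ for $n\ge2$. Choose nonempty sets $P_i\subseteq V_i$ maximizing
$$\log|\mathcal A'|-\sum_{i=1}^t\pi(|P_i|),\qquad\text{where }\mathcal A':=\mathcal A\cap(P_1\times\dots\times P_t).$$
Let $F$ be the union of the singletons among the $P_i$, and let $U$ index the other sets. Comparing with the choice $P_i=V_i$ gives
$$\sum_{i\in U}y_i\ge\log|\mathcal A'|\ge\log|\mathcal A|-O(t^{7/4}).$$

For $i\in U$, replacing $P_i$ by its most popular element decreases $\log|\mathcal A'|$ by at most $y_i$, and decreases the subtracted sum by at least $10\tau$. Hence $y_i\ge10\tau$. Maximality also implies the following.

> (∗) If $I\subseteq U$, and $Q_i\subseteq P_i$ satisfies $|Q_i|\le2^{-\tau}|P_i|$ for each $i\in I$, then at most a $2^{-\theta\tau|I|}$ fraction of $\mathcal A'$ has $x_i\in Q_i$ for all $i\in I$.

Now let the sets $B_i$ and $D$ be given. For $i\ne j$, call $v\in P_j$ *$i$-heavy* if it has more than $2^{-\tau}|P_i|$ neighbors in $P_i$ in the graph $D$. At most $2^{-\tau}|P_j|$ vertices of $P_j$ are $i$-heavy. By (∗), the fraction of $\mathcal A'$ in which some $x_j$ lies in $B_j$ or is $i$-heavy for some $i$ is at most $t^22^{-\theta\tau}=o(1)$.

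Next fix a vertex $v\in P_j$ that is not $i$-heavy for any $i$, and a set $I\subseteq U\setminus\{j\}$ of size $\tau$. By (∗), the fraction of $\mathcal A'$ with $vx_i\in D$ for all $i\in I$ is at most $2^{-\theta\tau^2}\le2^{-t^{5/4}}$. There are at most $2N\cdot2^t$ choices of $v$ and $I$.

Thus some member of $\mathcal A'$ avoids all these events. It avoids every $B_i$, and each $x_j$ lies in fewer than $\tau$ of its pairs $x_ix_j\in D$. ∎

### 5.2. Counting in all pools at once

*Proof of Lemma 6.* We treat the pools in order of size, so that the failure probability at each stage is small enough for a union bound over the pools involved.

Fix a pool system and thresholds. For $0\le k\le\lceil(L+1)/\tau\rceil$ let $U_k:=\{i\in U:y_i\le k\tau\}$. A pair $e$ between $P_i$ and $P_j$ is *open* if $\xi(e)\le2^{-c_{ij}}$. It is *new* at stage $k$ if $ij\in\binom{U_k}2\setminus\binom{U_{k-1}}2$.

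A *$k$-configuration* consists of a graph $M\in\mathcal M$ and vertices $x_i\in P_i$, $i\in U_k$. Its *pairs* are the $x_ix_j$ with $ij\in\binom{U_k}2\setminus M$, and its *mass* is the product of $2^{c_{ij}}$ over these pairs. It *survives* a set $D$ if all its pairs are open and lie outside $D$. Put
$$n_k:=t^42^{k\tau},\qquad\mu_k:=2^k|\mathcal M|\prod_{i\in U_k}|P_i| .$$

We construct sets $\emptyset=D_0\subseteq D_1\subseteq\cdots$ with two properties:

- $D_k\setminus D_{k-1}$ consists of at most $t^2n_k$ pairs that are new at stage $k$;
- the $k$-configurations surviving $D_k$ have total mass at most $\mu_k$.

The second property is trivial for $k=0$. We always take the first suitable set in a fixed order. Then $D_k$ depends only on the pools and thresholds indexed by $U_k$, and on the variables $\xi$ between these pools.

Suppose that $D_{k-1}$ exists, and condition on the variables $\xi$ between the pools indexed by $U_{k-1}$. A *candidate* is a $k$-configuration whose restriction to $U_{k-1}$ survives $D_{k-1}$. It is *successful* if all its new pairs are open. The expected total mass of successful candidates is at most
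$$\mu_{k-1}\prod_{i\in U_k\setminus U_{k-1}}|P_i|=\mu_k/2 .$$

Consider all sequences of $n_k$ successful candidates whose sets of new pairs are pairwise disjoint. Let $X$ be the sum, over these sequences, of the product of the masses. By independence, $\mathbb E X\le(\mu_k/2)^{n_k}$.

Suppose that no suitable $D_k$ exists. Then, after any choice of fewer than $n_k$ candidates, the successful candidates avoiding their new pairs still have total mass more than $\mu_k$. This gives $X>\mu_k^{n_k}$, which has probability at most $2^{-n_k}$.

The number of choices for the pools and thresholds indexed by $U_k$ is at most
$$(2N+1)^{t2^{k\tau}}(2t+1)^{t^2}\le2^{n_k/2}.$$
So a.a.s. the construction succeeds at every stage, for all pool systems and thresholds.

Let $D^*$ be the last set constructed. There are at most $t$ stages, so a configuration surviving $D^*$ has mass at most $2^t|\mathcal M|\prod_{i\in U}|P_i|$. This is the claimed inequality.

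Finally, if the pairs between $P_i$ and $P_j$ are new at stage $k$, then $|P_i||P_j|\ge2^{(k-1)\tau+10\tau}$. At most $t^62^{k\tau}$ of them lie in $D^*$, so $D^*$ is $2^{-3\tau}$-sparse. ∎

### 5.3. The optimization

*Proof of Lemma 7.* Suppose first that $Y\le\delta$. We have $\varphi\le(1-Y-\delta)/\gamma$. If $Y\ge0$, then $2Y/c(Y-2\delta)\le2Y/\gamma$. If $Y<0$, then $c(Y-2\delta)\le1\le2\gamma$, and so $2Y/c(Y-2\delta)\le Y/\gamma$. In both cases the lemma follows.

Now let $0\le\delta<Y\le1/2$. It suffices to bound
$$T(Y):=\frac{1-Y-\delta}{c(-\delta)}+\frac{2Y}{c(Y-2\delta)} .$$
For $s>-1/2$ we have $c'(s)=2^s/(1+2^s)\le\ln(1+2^s)\le0.7\,c(s)$. Hence on $[\delta,1/2]$,
$$T'(Y)\ge-\frac1{c(-\delta)}+\frac{1.3}{c(Y-2\delta)} .$$
By monotonicity and convexity of $c$,
$$c(Y-2\delta)\le c(1/2-2\delta)\le c(1/2)-\delta\le1.3\,(1-\delta/2)\le1.3\,c(-\delta).$$
Thus $T'\ge0$, and we may assume $Y=1/2$.

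We have $c'(s)\ge\sqrt2-1$ and $c''(s)\ge0.168$ on $(-1/2,1/2]$. Consequently $c(-1/2+s)\ge\gamma\,g(s)$ for $0\le s\le1$, where
$$g(s):=1+0.535s+0.108s^2 .$$
With $s:=1/2-\delta\in(0,1/2]$ this gives
$$\gamma\,T(1/2)\le\frac s{g(s)}+\frac1{g(2s)} .$$
The right hand side is at most $1$ if and only if $g(2s)\le(1.07+0.432s)\,g(s)$. This holds because
$$(1.07+0.432s)\,g(s)-g(2s)\ge0.07-0.07s-0.09s^2>0$$
for $0\le s\le1/2$. ∎

## 6. Open questions

We do not expect the constant $\gamma$ to be optimal. The function $c$ was chosen for simplicity, and the two clique sizes in the example of Section 1.1 are not exactly balanced. More importantly, our analysis never uses that the set $F$ is itself almost a red clique.

**Question 10.** *Is $\tilde r(t)\ge2^{(1-o(1))t}$?*

By (1), any exponent larger than $1$ would improve Erdős's lower bound on $r(t)$ exponentially. It would also be interesting to know how much adaptive biases gain for cliques of unequal order, and for more than two colors.
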